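# Rigidity of the Chen–Ruan cup product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hepworth showed that the age grading determines the Chen–Ruan obstruction bundle, using the fact that this bundle is an additive functor of the tangent bundle. We show that the algebra axioms determine the product itself. Over any integral domain, we classify the stable characteristic classes that define an associative, unital, nondegenerate product on the twisted sectors of every global quotient. Over $\mathbb C$, each such class gives a ring isomorphic to the Chen–Ruan ring on every almost complex orbifold. Over $\mathbb Z$, exactly two are compatible with the age grading, up to rescaling. We also realize the obstruction bundle as an explicit subbundle of the tangent bundle.

## 1. Introduction

### 1.1 Known results

If a unitary operator $g$ on $V$ has eigenvalues $e^{2\pi\mathrm i\lambda_j}$ with $0\le\lambda_j<1$, its *age* is $\iota_V(g)=\sum\lambda_j$. Put
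$$r_V(g,h)=\iota_V(g)+\iota_V(h)-\iota_V(gh)+\dim V^{g,h}-\dim V^{gh}.$$

Let $X$ be an almost complex orbifold, with inertia orbifold $\Lambda X$ and 2-sectors $\varepsilon:\Lambda^2X\to X$. Let $\varepsilon_1,\varepsilon_2,\mu:\Lambda^2X\to\Lambda X$ send $(x,g,h)$ to $(x,g)$, $(x,h)$, $(x,gh)$. A class $\kappa\in H^{\rm even}(\Lambda^2X)$ defines a product on $H^*(\Lambda X)$:
$$\alpha\star_\kappa\beta=\mu_*(\varepsilon_1^*\alpha\cdot\varepsilon_2^*\beta\cdot\kappa).\tag{1}$$
The Chen–Ruan product [CR] is the case where $\kappa$ is the Euler class of the obstruction bundle $E$.

On a component of $\Lambda^2X$, write $\varepsilon^*TX=\bigoplus V_i\otimes T_i$, where the $V_i$ are the irreducible representations of $\langle g,h\rangle$. Hepworth's main theorem [He] is
$$E\cong\bigoplus_i T_i^{\oplus r_{V_i}(g,h)}.\tag{2}$$
Chen and Hu [CH] had treated the abelian case, and Jarvis, Kaufmann and Kimura [JKK] had given a K-theoretic formula; see also Hu–Wang [HW]. Edidin, Jarvis and Kimura [EJK1] extended the formula to quotients by algebraic groups, using an eigenvalue inequality of Falbel and Wentworth [FW].

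These results compute one given product. In [EJK1] the authors ask for a classification of the associative products on the inertia stack, and in [EJK2] they construct many of them. The closest uniqueness result I know is Kaufmann's theorem for symmetric products, which holds up to discrete torsion and a super regrading [Ka1]. The use of cocycles to describe such products is also due to him [Ka1, Ka2].

### 1.2 Universal products

Fix an integral domain $K$ of coefficients. Degrees of characteristic classes are complex degrees, and $e(\cdot)$ denotes the Euler class.

Let $G$ be a finite subgroup of $\mathbf U=\bigcup_nU(n)$. Let $V_i$ be the distinct nontrivial irreducible constituents of its defining representation, with multiplicities $m_i$. By a *$G$-bundle* we mean a complex vector bundle with fibrewise $G$-action of the form
$$W=W^G\oplus\bigoplus_iV_i\otimes T_i,\qquad \operatorname{rk}T_i=m_i.$$
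Consider the characteristic classes of $G$-bundles that are *stable*, that is, unchanged by adding a trivial line bundle to $W^G$. They form the ring
$$A_G=K[[\,p_1,p_2,\dots;\ c_j(T_i),\ 1\le j\le m_i\,]],\qquad p_j=c_j(W).$$
Double brackets mean completion with respect to degree. This ring is a domain, and its units are the series with constant term in $K^\times$.

For $H\subset G$, regarding a $G$-bundle as an $H$-bundle gives a map $A_H\to A_G$. An identity "in $A_G$" refers to images under these maps. Conjugation by $z\in\mathbf U$ gives an isomorphism $A_G\to A_{zGz^{-1}}$, which depends only on the induced isomorphism of groups.

A *universal class* $\kappa$ consists of elements $\kappa(g,h)\in A_{\langle g,h\rangle}$, one for each pair generating a finite subgroup of $\mathbf U$, compatible with conjugation. Evaluating $\kappa$ on $\varepsilon^*TX$ gives a product (1) on every almost complex orbifold. If a finite group $\Gamma$ acts on an almost complex manifold $M$, evaluating $\kappa$ on $TM|_{M^{g,h}}$ gives a product on the Fantechi–Göttsche space $\bigoplus_{g\in\Gamma}H^*(M^g)$ of [FG]:
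$$\alpha\star\beta=(M^{g,h}\hookrightarrow M^{gh})_*\big(\alpha|_{M^{g,h}}\cdot\beta|_{M^{g,h}}\cdot\kappa(g,h)\big),\qquad \alpha\in H^*(M^g),\ \beta\in H^*(M^h).\tag{3}$$

**Definition.** A universal class $\kappa$ is a *universal product* if (3) is associative with unit $1\in H^0(M)$ for every finite group action on a smooth complex projective variety. It is:

- *nondegenerate* if each $\kappa(g,g^{-1})$ is a unit;
- *age-graded* if $\kappa(g,h)$ is homogeneous of degree $r_{\mathbb C^n}(g,h)$ for $g,h\in U(n)$, so that (3) respects the Chen–Ruan grading;
- *regular* if $\kappa(g,h)\ne0$ in $A_G$ for every finite $G$ containing $g$ and $h$.

On opposite sectors, $\int_M\alpha\star\beta=\int_{M^g}\alpha\beta\,\kappa(g,g^{-1})$. So over a field, nondegeneracy says exactly that $\int_M$ makes all these algebras Frobenius.

A *gauge transformation* is a conjugation-compatible family of units $t(g)\in A_{\langle g\rangle}$ with $t(1)=1$. It replaces $\kappa$ by
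$$\kappa^t(g,h)=\kappa(g,h)\,t(g)t(h)t(gh)^{-1}.$$
By the projection formula, multiplication by $t$ is an isomorphism from $\star_{\kappa^t}$ to $\star_\kappa$, for both (1) and (3). We call $t$ a *rescaling* if all $t(g)$ lie in $K^\times$.

### 1.3 New results

Let $\mathbb T=\mathbb Q/\mathbb Z$, so that $\operatorname{Aut}\mathbb T=\hat{\mathbb Z}^\times$. The power $g^u$ makes sense for $u\in\hat{\mathbb Z}^\times$ and $g$ of finite order.

**Theorem A (rigidity).** *Let $\kappa$ be a nondegenerate universal product over $\mathbb C$.*

1. *If $\kappa$ is age-graded, then after a rescaling*
$$\kappa(g,h)=\prod_ie(T_i)^{r_{V_i}(g,h)}.$$
2. *With no assumption on degrees, there are $u\in\hat{\mathbb Z}^\times$ and a gauge transformation $t$ with the following property. For every almost complex orbifold $X$, the map*
$$H^*_{\rm CR}(X;\mathbb C)\to(H^*(\Lambda X;\mathbb C),\star_\kappa),\qquad\alpha\mapsto t^{-1}P_u^*\alpha,$$
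*is a ring isomorphism, where $P_u(x,g)=(x,g^u)$.*

Applied to the Euler class of the obstruction bundle, part 1 gives the multiplicities in (2). But $\kappa$ is not assumed to come from a bundle, to be multiplicative in the tangent bundle, or to give a commutative product. Part 2 removes the age from the hypotheses as well.

Theorem A comes from a complete classification. Put $\Omega=K[[x,p_1,p_2,\dots]]^\times$. A symmetric normalized 2-cocycle $\omega:\mathbb T^2\to\Omega$ defines an abelian extension $\tilde\Omega$ of $\mathbb T$ by $\Omega$, with a section $\sigma$ such that $\sigma(a)\sigma(b)=\omega(a,b)\sigma(a+b)$. For a representation $V$ of a finite group, set
$$\sigma_V(g)=\prod_j\sigma(\lambda_j),\qquad\omega_V(g,h)=\sigma_V(g)\sigma_V(h)\sigma_V(gh)^{-1},$$
where the $e^{2\pi\mathrm i\lambda_j}$ are the eigenvalues of $g$. Since the determinant is multiplicative, $\omega_V(g,h)\in\Omega$. Also set
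$$r^u_V(g,h)=\iota_V(g^u)+\iota_V(h^u)-\iota_V((gh)^u)+\dim V^{g,h}-\dim V^{gh}.$$
This equals $r_{V'}(g,h)$ for the Galois conjugate $V'$ with character $g\mapsto\chi_V(g^u)$. It is therefore a nonnegative integer, by (2) or by Theorem D below. Define
$$\kappa_{u,\omega}(g,h)=\prod_i\Big(e(T_i)^{r^u_{V_i}(g,h)}\prod_{x\text{ a Chern root of }T_i}\omega_{V_i}(g,h)(x)\Big).\tag{4}$$

**Theorem B (classification).** *For every integral domain $K$, formula (4) gives a bijection*
$$\hat{\mathbb Z}^\times\times\operatorname{Ext}(\mathbb T,\Omega)\ \longrightarrow\ \{\text{nondegenerate universal products}\}/\text{gauge}.$$
*Taking $u=1$ and $\omega$ with values in $K^\times$ gives a bijection from $\operatorname{Ext}(\mathbb T,K^\times)$ to the age-graded ones modulo rescaling.*

*In particular, over $\mathbb Z$ there are exactly two age-graded nondegenerate universal products up to rescaling:*
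$$e(E)\qquad\text{and}\qquad(-1)^{\iota(g)+\iota(h)-\iota(gh)}e(E).$$

The main step is the following theorem. It also covers degenerate products such as the virtual product of [GLSUX].

**Theorem C.** *Two regular universal products that agree on commuting pairs are equal.*

Finally, Hepworth asked for an elementary proof that $r_V\ge0$, and for an elementary description of the obstruction functor. For unitary $g$, let $C_g$ act by $\cot\pi\lambda$ on the $e^{2\pi\mathrm i\lambda}$-eigenspace for $0<\lambda<1$, and by $0$ on $V^g$. Let $Q(g,h)$ be the compression of the Hermitian operator $C_g+C_h$ to
$$Z=(V^g+V^h)^\perp=\operatorname{im}(1-g)\cap\operatorname{im}(1-h).$$
Let $F(V)$ be the sum of the negative eigenspaces of $Q(g,h)$.

**Theorem D.** *For all unitary $g,h$ we have $\dim F(V)=r_V(g,h)$. The obstruction bundle is isomorphic to the subbundle $F(\varepsilon^*TX)\subset\varepsilon^*TX$.*

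The linear algebra in Theorem D has precedents. The operator $Q$ is a version of the form defining Meyer's signature cocycle (see [CC]), and Negami [Ne, §3] computes its inertia when $g$ and $h$ have no eigenvalue $1$. The principal new results are Theorems A–C.

**Scope.** Nondegeneracy cannot be dropped from Theorem A. For example, the class equal to $1$ when $g=1$ or $h=1$, and to $0$ otherwise, is an age-graded universal product. Universality cannot be dropped either, because a fixed group may have discrete torsion. Thus we answer the cohomological version of the question in [EJK1] for nondegenerate universal products, with associativity required before taking $\Gamma$-invariants. We do not classify all products on an individual orbifold.

## 2. Associativity as a cocycle identity

For subgroups $H\subset H'\subset G$ we have, in $A_G$,
$$e(W^H/W^{H'})=\prod_ie(T_i)^{\dim V_i^H-\dim V_i^{H'}}\ne0.\tag{5}$$
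Put
$$\hat\kappa(g,h)=\kappa(g,h)\,e(W^{gh}/W^{g,h}).$$

**Lemma 1.** *Let $0\neq a\in A_G$. There are a smooth projective variety $B$ and algebraic bundles $T_i$ of ranks $m_i$ such that $a$ is nonzero on the $G$-bundle $TB\oplus\bigoplus V_i\otimes T_i$.*

*Proof.* Choose $d\geq1$ such that $a$ has a nonzero component of degree at most $d$, and $d+1\ne0$ in $K$. Let $B=(\mathbb P^d)^{d+\sum m_i}$, with hyperplane classes $y_1,\dots,y_d$ and $x_{il}$ for $1\le l\le m_i$. Let $T_i$ be the sum of the line bundles with classes $x_{il}$. Then
$$c(W)=\prod_j(1+y_j)^{d+1}\prod_ic(T_i)^{d+1+\dim V_i}.$$
Let $s_j$ be the elementary symmetric polynomials in the $y$'s. For $j\le d$, the class $p_j$ is $(d+1)s_j$ plus a polynomial in $s_1,\dots,s_{j-1}$ and the Chern classes of the $T_i$. So $p_1,\dots,p_d$ and the $c_l(T_i)$ are algebraically independent in $K[x,y]$. This ring agrees with $H^*(B)$ in degrees at most $d$. ∎

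**Proposition 2.** *A universal class is a universal product if and only if $\kappa(1,g)=\kappa(g,1)=1$ for all $g$, and*
$$\hat\kappa(g,h)\,\hat\kappa(gh,k)=\hat\kappa(g,hk)\,\hat\kappa(h,k)\quad\text{in }A_G\tag{6}$$
*whenever $G=\langle g,h,k\rangle$ is finite.*

*Proof.* Sufficiency is the usual excess intersection argument [FG, JKK]. The submanifolds $M^{g,h}$ and $M^{gh,k}$ of $M^{gh}$ meet cleanly in $M^{g,h,k}$. Let $j:M^{g,h,k}\to M^{ghk}$ be the inclusion. The clean intersection formula [Q, §3] gives
$$(\alpha\star\beta)\star\gamma=j_*(\alpha\beta\gamma\,\ell_1),\qquad\alpha\star(\beta\star\gamma)=j_*(\alpha\beta\gamma\,\ell_2),$$
where the following classes are evaluated on $W=TM|_{M^{g,h,k}}$:
$$\ell_1=\kappa(g,h)\kappa(gh,k)\,e\big(W^{gh}/(W^{g,h}+W^{gh,k})\big),$$
$$\ell_2=\kappa(h,k)\kappa(g,hk)\,e\big(W^{hk}/(W^{h,k}+W^{g,hk})\big).$$
Comparing exponents of $e(T_i)$ shows that multiplication by $e(W^{ghk}/W^G)$ turns $\ell_1$ and $\ell_2$ into the two sides of (6). By (5), identity (6) is therefore equivalent to $\ell_1=\ell_2$ in $A_G$. This proves sufficiency, since the unit condition is immediate.

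For necessity, take any $(B,T_i)$ as in Lemma 1. Let
$$M=\mathbb P\Big(\mathcal O\oplus\bigoplus V_i\otimes T_i\Big)$$
be the bundle of lines, with its fibrewise $G$-action. The section $B=\mathbb P(\mathcal O)$ is a component of $M^G$, and $TM|_B=TB\oplus\bigoplus V_i\otimes T_i$.

Let $\alpha\in H^*(M^g)$ be the class of $B$, and let $\beta=\gamma=1$ in the sectors of $h$ and $k$. The class $\alpha$ restricts to $e(W^g/W^G)$ on $B$ and to zero on the other components of $M^G$. Push the associativity identity forward along the projection $M^{ghk}\to B$. The result is
$$e(W^g/W^G)(\ell_1-\ell_2)=0\quad\text{in }H^*(B).$$
By Lemma 1 this holds in $A_G$, and (5) gives $\ell_1=\ell_2$.

Finally take $G=\langle g\rangle$. Apply the unit axiom to $1\in H^0(M^g)$ and restrict to $B$. Lemma 1 gives $\kappa(1,g)=\kappa(g,1)=1$. ∎

Applying (6) to $(g^{-1},g,h)$ gives, in $A_G$ for any finite $G$ containing $g$ and $h$,
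$$\hat\kappa(g^{-1},gh)\,\hat\kappa(g,h)=\kappa(g^{-1},g)\,e(W/W^g).\tag{7}$$
So if $\kappa$ is nondegenerate, then $\hat\kappa(g,h)$ divides $e(W/W^g)$. In particular, **nondegenerate products are regular**.

**Lemma 3.** *Each $\kappa_{u,\omega}$ is a nondegenerate universal product. Its gauge class depends only on $u$ and the class of $\omega$.*

*Proof.* Put $b^u_V(g,h)=\iota_V(g^u)+\iota_V(h^u)-\iota_V((gh)^u)$. Then
$$\hat\kappa_{u,\omega}(g,h)=\prod_i\ \prod_{x\text{ a Chern root of }T_i}x^{b^u_{V_i}(g,h)}\,\omega_{V_i}(g,h)(x).\tag{8}$$
The factor $x^{b_V^u}\omega_V$ is multiplicative under direct sums in $V$, and equals $1$ for trivial $V$. Hence (8) remains valid in $A_G$ for any finite $G$ containing $g$ and $h$, with $V_i$ and $T_i$ now those of $G$.

Both $b_V^u$ and $\omega_V$ are coboundaries, in $\mathbb Q$ and $\tilde\Omega$ respectively, so (6) holds. The unit condition is clear. Nondegeneracy follows from $r_V^u(g,g^{-1})=0$.

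Changing $\omega$ by the coboundary of $\tau:\mathbb T\to\Omega$, with $\tau(0)=1$, amounts to the gauge transformation
$$t(g)=\prod_{\lambda\ne0}\prod_x\tau(\lambda)(x).$$
Here $x$ runs over the Chern roots of the $e^{2\pi\mathrm i\lambda}$-eigenbundle of $g$. ∎

## 3. Commuting pairs determine the product

We use three standard facts about a finite group $G$.

- **(F1)** If $G$ is supersolvable, for instance nilpotent or dihedral, then every irreducible complex representation is induced from a linear character of a subgroup [Se, §8.5].
- **(F2)** A class function whose restriction to every nilpotent subgroup is a character is a virtual character. This follows from Brauer's characterization of characters [Se, §11.1].
- **(F3)** A class in $H^2(G,\mathbb C^\times)$ that vanishes on all Sylow subgroups is zero [Br, III.10].

**Proposition 4.** *Let $s(g,h)\in\mathbb C^\times$ be defined for all pairs generating a finite subgroup of $\mathbf U$. Suppose that $s$ is invariant under simultaneous conjugation in $\mathbf U$, is a 2-cocycle on every finite subgroup, and equals $1$ on commuting pairs. Then $s\equiv1$.*

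The analogous statement for a single finite group is false. On $S_4$, take the coboundary of the function equal to $-1$ on 4-cycles and to $1$ elsewhere.

*Proof.* Let $L\subset\mathbf U$ be a locally finite subgroup. Then $s$ defines a central extension $\tilde L$ by $\mathbb C^\times$, with a section satisfying $[g][h]=s(g,h)[gh]$.

For $z\in L$, conjugation invariance shows that $\zeta[g]\mapsto\zeta[zgz^{-1}]$ is an automorphism of $\tilde L$. It agrees with conjugation by $[z]$ on $\mathbb C^\times$ and on the quotient $L$. Hence
$$[z][g][z]^{-1}=\chi(z,g)\,[zgz^{-1}],$$
where $\chi(z,\cdot)$ is a homomorphism $L\to\mathbb C^\times$. Composing conjugations shows that $\chi$ is also multiplicative in $z$. It equals $1$ on commuting pairs.

Suppose that $\chi\equiv1$ and that $\tilde L$ has a homomorphic section $\rho$. Write $[g]=t(g)\rho(g)$. Then
$$t\text{ is a class function on }L,\qquad s(g,h)=t(g)t(h)/t(gh).\tag{9}$$

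*Step 1: monomial matrices.* Let $D_n$ be the group of diagonal matrices of finite order in $U(n)$, and let $L=D_n\rtimes S_n$.

Since $D_n$ is divisible and $L$ is torsion, $\chi$ is trivial if either argument lies in $D_n$. The abelianization of $L$ is generated by $D_n$ and one transposition $\tau$, and $\chi(\tau,\tau)=1$. Thus $\chi\equiv1$.

The section $[\cdot]$ is a homomorphism on $D_n$. The lifts $[\tau_j]$ of the adjacent transpositions square to $1$, and they commute whenever the $\tau_j$ do. Since $\chi\equiv1$, they conjugate $[D_n]$ by the permutation action, and
$$[\tau_j][\tau_{j+1}][\tau_j]=[\tau_j\tau_{j+1}\tau_j]=[\tau_{j+1}][\tau_j][\tau_{j+1}].$$
These are the defining relations of $L$, so there is a homomorphic section $\rho$ agreeing with $[\cdot]$ on $D_n$ and on the $\tau_j$. The function $t$ in (9) then equals $1$ on $D_n$ and on all transpositions. It is multiplicative on commuting pairs.

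Let $g\in L$ have underlying permutation $\pi$. On each cycle of $\pi$, of length $l$ say, choose an $l$-th root of the product of the corresponding nonzero entries of $g$. Then $g$ is $D_n$-conjugate to $d\pi$, where $d\in D_n$ equals the chosen root on each cycle. As $d$ commutes with $\pi$, we get $t(g)=t(\pi)$. If $\pi^2=1$, then $\pi$ is a product of commuting transpositions, so $t(g)=1$.

Any permutation is a product $\pi=ab$ of permutations with $a^2=b^2=1$. The dihedral group $\langle a,b\rangle$ has irreducible representations of dimension at most two. By (F1), the pair $(a,b)$ is conjugate in $U(n)$ to a pair $(a',b')$ in $L$ that is block diagonal with blocks of size at most two. The previous paragraph gives
$$t(a')=t(b')=t(a'b')=1.$$
Hence $s(a,b)=s(a',b')=1$, and so $t(\pi)=t(a)t(b)=1$. Therefore $t\equiv1$ and $s\equiv1$ on $L$.

*Step 2: nilpotent groups.* By (F1), each finite nilpotent subgroup of $U(n)$ is conjugate into $D_n\rtimes S_n$. So $s\equiv1$ on it.

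*Step 3: arbitrary finite groups.* Let $L=G$ be finite. By Step 2, $\chi$ is trivial on $P\times P$ for each Sylow subgroup $P$. It is a bicharacter of $G^{\rm ab}$, whose primary components are the images of the Sylow subgroups. Hence $\chi\equiv1$.

By Step 2 and (F3) the extension splits, so we have a function $t$ as in (9). By Step 2 again, $t$ restricts to a linear character on every nilpotent subgroup. In particular $|t|\equiv1$ and $t(1)=1$.

By (F2), $t$ is a virtual character. It has norm one and $t(1)=1$, so it is an irreducible character of degree one. Thus $t$ is a homomorphism, and $s\equiv1$ on $G$. ∎

**Proof of Theorem C.** Let $\kappa$ and $\kappa'$ be regular and equal on commuting pairs. Let $G\subset\mathbf U$ have finite order $N$. By Proposition 2, the ratio $f=\kappa/\kappa'=\hat\kappa/\hat\kappa'$ is a 2-cocycle on $G$ with values in $\operatorname{Frac}(A_G)^\times$, for the trivial action.

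Put $v(g)=\prod_{k\in G}f(g,k)$. Multiplying the cocycle identity over all $k$ gives
$$f(g,h)^N=v(g)v(h)/v(gh).$$
Since $f=1$ on commuting pairs, $v$ is a homomorphism on each cyclic subgroup. Hence $v^N=1$ and $f^{N^2}=1$.

Take $G=\langle g,h\rangle$, and enlarge the coefficients to an algebraic closure $\bar K$ of $\operatorname{Frac}K$. The ring $A_G$ remains a domain, so
$$\kappa(g,h)=s(g,h)\kappa'(g,h)$$
for a unique root of unity $s(g,h)\in\bar K$. The function $s$ is conjugation invariant. By regularity it coincides with $f$ on every finite subgroup, so it is a cocycle there.

The group of roots of unity of any field embeds in $\mathbb C^\times$. Proposition 4 therefore gives $s\equiv1$. ∎

## 4. Proof of Theorem B

Write $\{a\}\in[0,1)$ for the representative of $a\in\mathbb T$, and put
$$\epsilon_u(a,b)=\{ua\}+\{ub\}-\{u(a+b)\}.$$
The next lemma is where the age appears.

**Lemma 5.** *Let $\epsilon:\mathbb T^2\to\{0,1\}\subset\mathbb Z$ be a normalized 2-cocycle with $\epsilon(a,-a)=1$ for all $a\ne0$. Then $\epsilon=\epsilon_u$ for a unique $u\in\hat{\mathbb Z}^\times$.*

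*Proof.* For a finite subgroup $C\subset\mathbb T$ and $a\in C$, put
$$\phi(a)=|C|^{-1}\sum_{b\in C}\epsilon(a,b).$$
Averaging the cocycle identity gives $\epsilon(a,b)=\phi(a)+\phi(b)-\phi(a+b)$ on $C$. A $\mathbb Q$-valued function on a torsion group is determined by its coboundary. So $\phi(a)$ does not depend on $C$, and $u$ is unique if it exists.

We have $\phi(0)=0$. For $a\ne0$, the values $\epsilon(a,0)=0$ and $\epsilon(a,-a)=1$ give $0<\phi(a)<1$. Thus $\phi\bmod\mathbb Z$ is an injective endomorphism of $\mathbb T$. It preserves each finite subgroup, so it is an automorphism $u$. Then $\phi(a)=\{ua\}$. ∎

**Surjectivity.** Let $\kappa$ be a nondegenerate universal product. Put
$$D=\bigcup_nD_n=\bigoplus_{j\ge1}\mathbb T,\qquad R=\bigcup_nK[[x_1,\dots,x_n,p_1,p_2,\dots]].$$
For finite $G\subset D$, the splitting principle embeds $A_G$ in $R$, with $x_j$ the Chern root belonging to the $j$-th coordinate. The image consists of the series that

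- involve $x_j$ only if the $j$-th coordinate character of $G$ is nontrivial, and
- are symmetric in $x_j$ and $x_l$ whenever the $j$-th and $l$-th coordinate characters agree.

These embeddings are compatible with inclusions of groups and with permutations of coordinates.

By (6), $\hat\kappa$ defines a central extension $\tilde D$ of $D$ by $\operatorname{Frac}(R)^\times$, with $[g][h]=\hat\kappa(g,h)[gh]$. Its commutator pairing is bimultiplicative. Since $D$ is both divisible and torsion, that pairing is trivial. So $\tilde D$ is abelian and $\hat\kappa(g,h)=\hat\kappa(h,g)$ on $D$.

By (7) and this symmetry, $\hat\kappa(g,h)$ divides both $\prod_{j\in\operatorname{supp}g}x_j$ and $\prod_{j\in\operatorname{supp}h}x_j$. The $x_j$ are pairwise nonassociate primes of $R$. Hence $\hat\kappa(g,h)$ is a unit when $g$ and $h$ have disjoint supports.

Write $g=\prod_jg_j$, with $g_j$ supported in the $j$-th coordinate, and define $t(g)$ by
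$$\prod_j[g_j]=t(g)[g].$$
Then $t(g)=\prod_j\hat\kappa(g_1\cdots g_{j-1},g_j)$ is a unit, and it involves $x_j$ only for $j\in\operatorname{supp}g$. Since $\tilde D$ is abelian, the order of the factors $[g_j]$ is irrelevant. Therefore $t(\pi g\pi^{-1})=\pi\, t(g)$ for every permutation matrix $\pi$. In particular $t(g)\in A_{\langle g\rangle}^\times$.

Every element of finite order in $\mathbf U$ is conjugate to an element of $D$, unique up to permutation. So $t$ extends to a gauge transformation.

The cocycle of the section $g\mapsto t(g)[g]=\prod_j[g_j]$ is $\widehat{\kappa^t}$. Thus for $g=(a_j)$ and $h=(b_j)$ in $D$,
$$\widehat{\kappa^t}(g,h)=\prod_j\hat\kappa(g_j,h_j)=\prod_j\gamma(a_j,b_j)(x_j).\tag{10}$$
Here $\gamma(a,b)\in K[[x,p_1,p_2,\dots]]$ denotes the restriction of $\hat\kappa$ to $D_1=\mathbb T$.

By (7), $\gamma(a,b)$ divides $x$. So we can write, uniquely,
$$\gamma(a,b)=x^{\epsilon(a,b)}\omega(a,b),\qquad\epsilon(a,b)\in\{0,1\},\quad\omega(a,b)\in\Omega.$$
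Both $\epsilon$ and $\omega$ are symmetric normalized cocycles, because $\gamma$ is. Nondegeneracy gives $\epsilon(a,-a)=1$ for $a\ne0$. By Lemma 5, $\epsilon=\epsilon_u$ for some $u$.

Comparing (10) with (8), we see that $\kappa^t$ and $\kappa_{u,\omega}$ agree on $D\times D$. Commuting unitary matrices are simultaneously diagonalizable, so they agree on all commuting pairs. Both products are nondegenerate, hence regular. Theorem C gives
$$\kappa^t=\kappa_{u,\omega}.$$

**Injectivity.** The restriction of $\hat\kappa_{u,\omega}$ to $D_1$ is $x^{\epsilon_u}\omega$. A gauge transformation leaves the exponent unchanged and multiplies $\omega$ by a coboundary. So the gauge class determines the class of $\omega$, and by Lemma 5 it determines $u$.

**The age-graded case.** Suppose $\kappa$ is age-graded. A homogeneous unit is a constant, so the $t$ and $\omega$ constructed above take values in $K^\times$. Also $\gamma(a,b)$ has degree $\epsilon_1(a,b)$, so $u=1$.

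Conversely, $\kappa_{1,\omega}$ is age-graded when $\omega$ takes values in $K^\times$. The proof of Lemma 3 and the injectivity argument apply unchanged to rescalings.

Finally, $\operatorname{Ext}(\mathbb Q/\mathbb Z,\{\pm1\})$ has order two. Its nontrivial element is the extension $\mathbb Q/2\mathbb Z$. With the section $a\mapsto\{a\}$, it gives
$$\omega_V(g,h)=(-1)^{\iota_V(g)+\iota_V(h)-\iota_V(gh)}.$$
This proves the statement over $\mathbb Z$. ∎

## 5. Proof of Theorem A

Over $\mathbb C$, the groups $\Omega$ and $\mathbb C^\times$ are divisible, so both Ext groups in Theorem B vanish. This proves part 1. It also shows that every nondegenerate universal product equals $(\kappa_{u,1})^t$ for some $u$ and $t$.

By (2), $\kappa_{1,1}$ gives the Chen–Ruan product. It remains to compare it with $\kappa_{u,1}$ on an orbifold. The difficulty is that $(gh)^u\ne g^uh^u$ in general. We use an elementary counterpart of the branch cycle argument from the Galois theory of covers.

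**Lemma 6.** *Fix $u\in\hat{\mathbb Z}^\times$. For each finite group $H$ there is a permutation $(g,h)\mapsto(g',h')$ of the set of generating pairs of $H$ such that $g'$, $h'$, $g'h'$ are conjugate in $H$ to $g^u$, $h^u$, $(gh)^u$ respectively. The permutations and the three conjugating elements can be chosen compatibly with all isomorphisms of groups.*

*Proof.* Let $C=(C_1,C_2,C_3)$ be a triple of conjugation-invariant subsets of $H$. Let $n_H(C)$ count the pairs $(g,h)\in C_1\times C_2$ with $gh\in C_3$. Let $n^*_H(C)$ count those that generate $H$. For conjugacy classes, Frobenius's formula reads
$$n_H(C)=\frac{|C_1||C_2||C_3|}{|H|}\sum_{\psi\in\operatorname{Irr}H}\frac{\psi(C_1)\psi(C_2)\psi(C_3^{-1})}{\psi(1)}.$$
Apply to this integer the Galois automorphism that raises roots of unity to the $u$-th power. We get $n_H(C)=n_H(C^u)$. By additivity this holds for all $C$.

Now
$$n_H(C)=\sum_{H'\le H}n^*_{H'}(C\cap H'),\qquad C^u\cap H'=(C\cap H')^u.$$
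Induction on $|H|$ gives $n^*_H(C)=n^*_H(C^u)$.

The group $\operatorname{Aut}H$ acts freely on generating pairs. Its action on triples of conjugacy classes commutes with $C\mapsto C^u$. Choose one triple $C$ in each orbit. The generating pairs of type $C$, and those of type $C^u$, form two free sets of equal size for the common stabilizer of $C$ and $C^u$. Choose an equivariant bijection between them, and extend it $\operatorname{Aut}H$-equivariantly. This gives the permutation.

Choose conjugating elements for one generating pair in each $\operatorname{Aut}H$-orbit, and extend equivariantly using freeness. Make all these choices for one group in each isomorphism class, and transport them to the others. ∎

Represent $X$ by a proper étale groupoid. Apply Lemma 6 to the subgroups $H=\langle g,h\rangle$ of its isotropy groups, and set
$$\Theta(x,g,h)=(x,g',h').$$
Compatibility with isomorphisms makes $\Theta$ an automorphism of the groupoid $\Lambda^2X$ over $X$. In a chart $Y\rtimes\Gamma$ it is given by the identity maps $Y^{g,h}\to Y^{g',h'}$. So it is smooth and preserves the almost complex structure. In the same way, $P_u$ is an automorphism of $\Lambda X$.

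The conjugating elements in Lemma 6 give natural isomorphisms
$$\varepsilon_1\Theta\cong P_u\varepsilon_1,\qquad\varepsilon_2\Theta\cong P_u\varepsilon_2,\qquad\mu\Theta\cong P_u\mu.$$
Since $\Theta$ and $P_u$ are isomorphisms, it follows that $P_u^*\mu_*=\mu_*\Theta^*$.

The map $\Theta$ changes neither the group $H$ nor the bundles $\operatorname{Hom}_H(V,\varepsilon^*TX)$. Moreover $r_V(g',h')=r^u_V(g,h)$, since ages are class functions and $V^{(gh)^u}=V^{gh}$. Hence $\Theta^*\kappa_{1,1}=\kappa_{u,1}$ on $\Lambda^2X$. Therefore
$$P_u^*(\alpha\star_{\rm CR}\beta)=\mu_*\Theta^*(\varepsilon_1^*\alpha\cdot\varepsilon_2^*\beta\cdot\kappa_{1,1})=P_u^*\alpha\star_{\kappa_{u,1}}P_u^*\beta.$$
Composing with multiplication by $t^{-1}$ proves part 2. ∎

## 6. Proof of Theorem D

This section is a spectral flow argument, independent of Sections 2–5. The summand $V^{g,h}$ contributes to neither $F(V)$ nor $r_V$, so assume $V^{g,h}=0$.

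*The kernel of $Q$.* Write $v\in Z$ as $v=(g-1)y=(1-h)w$. Here $y$ is determined modulo $V^g$, and $w$ modulo $V^h$. Since $\cot\pi\lambda=\mathrm i(z+1)/(z-1)$ for $z=e^{2\pi\mathrm i\lambda}$,
$$C_gv\equiv\mathrm i(v+2y)\pmod{V^g},\qquad C_hv\equiv-\mathrm i(v+2hw)\pmod{V^h}.$$
So $Q(g,h)v=0$ exactly when $y-hw\in V^g+V^h$, that is, when we can choose $y=hw$. The equation $(g-1)hw=(1-h)w$ says that $ghw=w$. Thus $\ker Q(g,h)=(1-h)V^{gh}$, and
$$\dim\ker Q(g,h)=\dim V^{gh}.\tag{11}$$

*The negative eigenvalues.* Write $h=e^{2\pi\mathrm iS}$, with $S$ Hermitian with spectrum in $[0,1)$. Put $h_t=e^{2\pi\mathrm itS}$. For $0<t\le1$ we have $V^{h_t}=V^h$, so the operators $Q(g,h_t)$ all act on the same space $Z$.

The cotangent decreases strictly on $(0,\pi)$ and tends to $+\infty$ at $0$. So the ordered eigenvalues of $Q(g,h_t)$ are continuous, strictly decreasing, and positive for small $t$. Applying (11) to $(g,h_t)$ gives
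$$\dim F(V)=\sum_{0<t<1}\dim V^{gh_t}.\tag{12}$$

*Counting crossings.* An analytic family of unitary matrices has analytic eigenvalues and eigenprojections [Kat, Theorem II.1.10]. Write the eigenvalues of $gh_t$ as $e^{2\pi\mathrm i\theta_j(t)}$, with $\theta_j$ analytic and $\theta_j(0)\in[0,1)$.

Differentiating the eigenvalue equation gives $\theta_j'=\langle Sv_j,v_j\rangle\ge0$ for a corresponding unit eigenvector $v_j$. If $\theta_j(t)\in\mathbb Z$, the inequality is strict. Otherwise $Sv_j=0$, and $v_j$ would be fixed by both $h$ and $g$. Hence $\theta_j$ takes an integer value exactly $\lfloor\theta_j(1)\rfloor$ times on $(0,1]$.

Taking determinants and using continuity gives $\sum_j\theta_j(t)=\iota_V(g)+t\,\iota_V(h)$. Therefore
$$\sum_{0<t\le1}\dim V^{gh_t}=\sum_j\lfloor\theta_j(1)\rfloor=\iota_V(g)+\iota_V(h)-\iota_V(gh).$$
Subtracting the term $t=1$ and using (12) gives $\dim F(V)=r_V(g,h)$.

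Finally, the operators $C_g$ and $C_h$, the space $Z$, and its complement $V^g+V^h$ depend only on the action of $g$ and $h$. So on a summand $V_i\otimes T_i$ of $\varepsilon^*TX$, the operator $Q$ is $Q_{V_i}\otimes1$. It follows that
$$F(\varepsilon^*TX)=\bigoplus_iF(V_i)\otimes T_i.$$
This is a subbundle of $\varepsilon^*TX$, and by (2) it is isomorphic to $E$. ∎

## References

[Br] K. Brown, *Cohomology of Groups*, Springer GTM 87.

[CC] D. Cimasoni, A. Conway, Colored tangles and signatures, arXiv:1507.07818.

[CH] B. Chen, S. Hu, A deRham model for Chen–Ruan cohomology ring of abelian orbifolds, *Math. Ann.* 336 (2006), 51–71.

[CR] W. Chen, Y. Ruan, A new cohomology theory of orbifold, *Comm. Math. Phys.* 248 (2004), 1–31.

[EJK1] D. Edidin, T. Jarvis, T. Kimura, Logarithmic trace and orbifold products, *Duke Math. J.* 153 (2010); arXiv:0904.4648.

[EJK2] D. Edidin, T. Jarvis, T. Kimura, A plethora of inertial products, *Ann. K-Theory* 1 (2016); arXiv:1209.2068.

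[FG] B. Fantechi, L. Göttsche, Orbifold cohomology for global quotients, *Duke Math. J.* 117 (2003), 197–227.

[FW] E. Falbel, R. Wentworth, Eigenvalues of products of unitary matrices and Lagrangian involutions, *Topology* 45 (2006).

[GLSUX] A. González, E. Lupercio, C. Segovia, B. Uribe, M. Xicoténcatl, Chen–Ruan cohomology of cotangent orbifolds and Chas–Sullivan string topology, *Math. Res. Lett.* 14 (2007), 491–501.

[He] R. Hepworth, The age grading and the Chen–Ruan cup product, *Bull. London Math. Soc.* 42 (2010), 868–878; arXiv:0706.4326.

[HW] J. Hu, B.-L. Wang, Delocalized Chern character for stringy orbifold K-theory, arXiv:1110.0953.

[JKK] T. Jarvis, R. Kaufmann, T. Kimura, Stringy K-theory and the Chern character, *Invent. Math.* 168 (2007), 23–81.

[Ka1] R. Kaufmann, Second quantized Frobenius algebras, arXiv:math/0206137.

[Ka2] R. Kaufmann, A note on the two approaches to stringy functors for orbifolds, arXiv:math/0703209.

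[Kat] T. Kato, *Perturbation Theory for Linear Operators*, Springer.

[Ne] H. Negami, A closed signature formula for the Katz–Long–Moody Hermitian form, arXiv:2609.11793.

[Q] D. Quillen, Elementary proofs of some results of cobordism theory using Steenrod operations, *Adv. Math.* 7 (1971), 29–56.

[Se] J.-P. Serre, *Linear Representations of Finite Groups*, Springer GTM 42.
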